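\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Mod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\Gr}[1]{#1\text{-}\mathbf{Gr}}
\newcommand{\FAct}[1]{#1\text{-}\mathbf{FAct}}
\newcommand{\GrF}[1]{#1\text{-}\mathbf{GrFAct}}

\begin{document}

\title{Graded semigroups without local units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the three categorical theorems of Hazrat and Mesyan on graded semigroups to all semigroups $S$ with zero, graded by any group $\G$. We show that the category of closed graded $S$-sets is isomorphic to that of closed $S\#\G$-sets, that graded Morita equivalence implies Morita equivalence, and that Dade's equivalence holds exactly when every infinite product in $S$ eventually has a left factor of each degree. We determine when the first and third statements hold for unital sets, and characterise graded Morita equivalence of factorisable semigroups by Morita contexts. Finally, we show that equivalences commuting with each shift only up to isomorphism always yield Morita equivalences if and only if $\G$ is a free group.
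\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find the exact range of validity of the basic theorems on representations of graded semigroups. We first recall these theorems and their origins.

For a unital ring $A$ graded by a group $\G$, three classical results compare graded modules with ungraded ones. Cohen and Montgomery~\cite{CM} identified graded $A$-modules with modules over a smash product. Dade~\cite{Dade} showed that they can be identified with modules over the identity component precisely when $A$ is strongly graded. Gordon and Green~\cite{GG} showed, in the setting of $\Z$-graded Artin algebras, that an equivalence of graded module categories which respects shifts lifts to the ungraded categories.

Hazrat and Mesyan~\cite{HM} proved a counterpart of each result for a $\G$-graded semigroup $S$. Write $\Mod S$ and $\Gr S$ for the categories of unital and of graded unital $S$-sets, and $\e$ for the identity of $\G$. If $S$ has local units, then $\Gr S$ is isomorphic to $\Mod{S\#\G}$ \cite[Theorem 3.5]{HM}. Graded Morita equivalent semigroups with local units are Morita equivalent \cite[Theorem 4.4]{HM}. An inverse semigroup $S$ is strongly graded if and only if induction and restriction are inverse equivalences between $\Mod{S_\e}$ and $\Gr S$ \cite[Theorem 5.8]{HM}. All three proofs depend on a supply of idempotents.

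Related results have since been obtained under other hypotheses. Hazrat, Mesyan, and Steinberg~\cite{HMS} describe, by means of Zhang twists, the equivalences between categories of graded sets over monoids that match up the shifts of the two monoids. Dokuchaev and Sim\'on~\cite{DS} characterise graded equivalence of idempotent graded rings by Morita contexts. In the ungraded case, the Morita theory of Talwar~\cite{Tal} and Lawson~\cite{Law} was extended by Laan and Reimaa~\cite{LR} to \emph{factorisable} semigroups, those with $S^2=S$.

Our main results assume nothing about the semigroup, not even $S^2=S$. They concern \emph{closed} $S$-sets, those with $S\otimes_SX\cong X$ via multiplication, which are the sets used to define Morita equivalence. In Theorem~\ref{smash} we show that closed graded $S$-sets and closed $S\#\G$-sets always form isomorphic categories. For unital sets the same holds if and only if $\G$ is trivial or $S$ is left fair in the sense of~\cite{LM}. In Theorem~\ref{lift} we show that every graded Morita equivalence lifts to a Morita equivalence. In Theorem~\ref{dade} we show that induction from $S_\e$ is an equivalence on closed sets if and only if, for each $\alpha\in\G$ and each sequence $s_1,s_2,\dots$ in $S$, some product $s_1\cdots s_n$ lies in $S_\alpha S$. For factorisable $S$ this condition says that $S$ is strongly graded, but in general it is weaker. Corollary~\ref{dadeunital} gives the version for unital sets. The three theorems of~\cite{HM} are special cases of these results.

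We then examine the Morita theorem more closely. Theorem~\ref{context} characterises graded Morita equivalence of factorisable semigroups by graded Morita contexts, a development suggested in \cite[\S 4]{HM}, and Example~\ref{nocontext} shows that the characterisation fails for general semigroups. We also ask whether it is enough for an equivalence to commute with each shift up to natural isomorphism. By Theorem~\ref{free}, this is so for all $\G$-graded semigroups if and only if $\G$ is free. For every other group there are counterexamples among strongly graded inverse monoids.

Several of our tools are adapted from earlier work. The sets built from sequences in \S\ref{basics}, and the nilpotence condition used with them, go back to Bass~\cite{Bass}. Conditions of this type were applied to Morita contexts by Mar\'in~\cite{Mar} for rings and by Liu~\cite{Liu} for semigroups, and Proposition~\ref{sufficient} is a graded result of that kind. Recovering ungraded modules as graded modules with a compatible group action is a known form of Cohen--Montgomery duality~\cite{Asa,CCZ}. The use of $S\otimes_SS$ in Theorem~\ref{context} comes from~\cite{LR}. The counterexamples in \S\ref{weak} are built from group extensions, which were related to Zhang twists in~\cite{HMS}.

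\section{Definitions and basics}\label{basics}

\subsection{Graded semigroups and $S$-sets}

We follow the conventions of~\cite{HM}. Every semigroup $S$ has a zero, and $S^1$ is $S$ with a new identity element adjoined. A \emph{$\G$-grading} on $S$ is a function $\deg:S\setminus\{0\}\to\G$ with $\deg(st)=\deg(s)\deg(t)$ whenever $st\ne0$. We put $S_\alpha=\deg^{-1}(\alpha)\cup\{0\}$ and $\deg(1)=\e$. The grading is \emph{strong} if $S_\alpha S_\beta=S_{\alpha\beta}$ for all $\alpha,\beta\in\G$.

An \emph{$S$-set} is a set $X$ with a left action of $S$ and an element $0$ such that $0x=0$ for all $x\in X$. It is \emph{unital} if $SX=X$. It is \emph{graded} if it has a function $\deg:X\setminus\{0\}\to\G$ with $\deg(sx)=\deg(s)\deg(x)$ whenever $sx\neq0$. In that case $X_\alpha$ is defined as above, and $\pi_\alpha:X\to X_\alpha$ denotes the function that fixes $X_\alpha$ and sends everything else to $0$. Right $S$-sets and bisets are treated similarly. An \emph{$S$-map} is a function commuting with the action, and it is \emph{graded} if it sends each $X_\alpha$ into the component of degree $\alpha$.

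The \emph{shift} $X(\alpha)$ is the $S$-set $X$ with the grading $X(\alpha)_\beta=X_{\beta\alpha}$. The functor $\T_\alpha:X\mapsto X(\alpha)$ leaves underlying functions unchanged, and $\T_\alpha\T_\beta=\T_{\alpha\beta}$.

Let $V$ be a right $S$-set. A function $f$ on $V\times X$ is \emph{balanced} if $f(vs,x)=f(v,sx)$ for all $v\in V$, $s\in S$, $x\in X$. The tensor product $V\otimes_SX$ is the target of the universal balanced function $(v,x)\mapsto v\otimes x$. Its zero is $0\otimes x=v\otimes 0$. Tensor products are associative and distribute over \emph{$0$-disjoint unions}, that is, disjoint unions with the zeros identified. If both factors are graded, then so is the product, with $\deg(v\otimes x)=\deg(v)\deg(x)$ for $v\otimes x\neq0$.

\subsection{Closed sets}

An $S$-set $X$ is \emph{closed} if the map $\mu_X:S\otimes_SX\to X$, $s\otimes x\mapsto sx$, is bijective. Equivalently, $X$ is unital, and for each balanced $f$ on $S\times X$ the value $f(s,x)$ depends only on $sx$. The closed objects form full subcategories $\FAct S$ of $\Mod S$ and $\GrF S$ of $\Gr S$, where morphisms in $\Gr S$ are graded $S$-maps. In all four categories, coproducts are $0$-disjoint unions and one-element sets are zero objects.

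Without idempotents we need other sources of closed sets. If $W$ is an $S$-subset of $X$, let $X/W$ be the result of collapsing $W$ to $0$. It inherits any grading of $X$. Given a sequence $\sigma=(s_1,s_2,\dots)$ in $S$, let $X_\sigma$ consist of the symbols $[a,n]$, for $a\in S^1$ and $n\geq1$, where
\begin{equation}\label{seq}
[a,n]=[b,m]\iff as_n\cdots s_k=bs_m\cdots s_k\text{ for all large }k.
\end{equation}
This is an $S$-set via $s[a,n]=[sa,n]$. Writing $x_n=[1,n]$, we have $x_n=s_nx_{n+1}$.

\begin{lemma}\label{sources}
Let $S$ be a $\G$-graded semigroup. Then the following hold.
\begin{enumerate}[\upshape(1)]
\item If $X$ is closed and $W$ is a unital $S$-subset of $X$, then $X/W$ is closed.
\item Each $X_\sigma$ is closed. If $s_1\cdots s_n\ne0$ for all $n$, then $x_1\neq0$, and for each $\alpha\in\G$ there is a grading on $X_\sigma$ with $\deg(x_1)=\alpha$.
\end{enumerate}
\end{lemma}

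\begin{proof}
(1) Clearly $X/W$ is unital. If $sx=ty$ in $X$, then $s\otimes x=t\otimes y$ in $S\otimes_SX$, and hence in $S\otimes_S(X/W)$. If $sx\in W$, then $sx=rw$ for some $r\in S$ and $w\in W$. So $s\otimes x=r\otimes w$, which becomes zero in $S\otimes_S(X/W)$. Thus $\mu_{X/W}$ is injective.

(2) Since $[a,n]=(as_n)x_{n+1}$, the set $X_\sigma$ is unital. For all large $k$ we have $s\otimes[a,n]=sas_n\cdots s_k\otimes x_{k+1}$, so $\mu_{X_\sigma}$ is injective, by (\ref{seq}). Under the additional hypothesis, (\ref{seq}) gives $x_1\neq0$. Put $\delta_1=\alpha$ and $\delta_{n+1}=\deg(s_n)^{-1}\delta_n$, and give each nonzero $[a,n]$ the degree $\deg(a)\delta_n$. This is unchanged on replacing $[a,n]$ by $[as_n,n+1]$, so it defines a grading.
\end{proof}

\begin{deff}
A right ideal $I$ of $S$ is \emph{absorbing} if for each sequence $s_1,s_2,\dots$ in $S$ there exists $n\geq1$ with $s_1\cdots s_n\in I$.
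\end{deff}

The next lemma does the work that local units do in~\cite{HM}.

\begin{lemma}\label{absorb}
Let $I$ be an absorbing right ideal of $S$, and $X$ an $S$-set. Then the following hold.
\begin{enumerate}[\upshape(1)]
\item If $X$ is unital, then $IX=X$.
\item If $X$ is closed and $f$ is a balanced function on $I\times X$, then $f(a,x)$ depends only on $ax$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $y_0\in X$, write $y_{n-1}=s_ny_n$ for $n=1,2,\dots$ in turn. Then $y_0=s_1\cdots s_ny_n\in IX$ for some $n$.

(2) Consider pairs $(J,g)$, where $I\subseteq J\subseteq S^1$, $JS\subseteq J$, and $g$ is a balanced function on $J\times X$ extending $f$, with the same codomain. By Zorn's lemma there is a maximal pair $(J,g)$. Suppose that $J\neq S^1$.

We claim that $aS\subseteq J$ for some $a\in S^1\setminus J$. Otherwise, starting from any $a_0\in S^1\setminus J$, we could choose $s_1,s_2,\dots\in S$ with $a_0s_1\cdots s_n\notin J$ for all $n$. The sequence $a_0,s_1,s_2,\dots$, with $a_0$ omitted if it is $1$, would then show that $I$ is not absorbing.

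For such an $a$, the function $(s,y)\mapsto g(as,y)$ on $S\times X$ is balanced. As $X$ is closed, the rule $g(a,sy)=g(as,y)$ therefore defines $g(a,x)$ unambiguously for all $x\in X$. This extends $g$ to a balanced function on $(J\cup\{a\})\times X$, contradicting maximality. Hence $J=S^1$, and $f(a,x)=g(1,ax)$ for all $a\in I$ and $x\in X$.
\end{proof}

\section{Smash products}

Throughout this section $S$ is a $\G$-graded semigroup and $R=S\#\G$ is its \emph{smash product} \cite[Definition 3.1]{HM}. It consists of $0$ and the symbols $sP_\alpha$, for $s\in S\setminus\{0\}$ and $\alpha\in\G$. With the convention $0P_\alpha=0$, the product $(sP_\alpha)(tP_\beta)$ is $stP_\beta$ if $\deg(t)\beta=\alpha$, and is $0$ otherwise.

A graded $S$-set $X$ becomes an $R$-set $X_\#$ via $(sP_\alpha)x=s\pi_\alpha(x)$, and $X_\#$ is unital if and only if $X$ is. Leaving morphisms unchanged gives a functor $\F_\#:\Gr S\to\Mod R$. The \emph{shift} $Y(\alpha)$ of an $R$-set $Y$ is obtained by letting $sP_\beta$ act as $sP_{\beta\alpha}$. It is immediate that $X(\alpha)_\#=X_\#(\alpha)$.

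The semigroup $R$ is the $0$-disjoint union of the right ideals
\[R^\alpha=\{sP_\beta\mid\deg(s)\beta=\alpha\}\cup\{0\}\qquad(\alpha\in\G).\]
For a unital $R$-set $Y$, put $Y_\alpha=R^\alpha Y$. Then $Y=\bigcup_\alpha Y_\alpha$, and
\begin{equation}\label{kill}
(sP_\beta)Y_\alpha=\{0\}\quad\text{whenever }\beta\neq\alpha.
\end{equation}
Call $Y$ \emph{separated} if $Y_\alpha\cap Y_\beta=\{0\}$ for all distinct $\alpha,\beta\in\G$.

\begin{lemma}\label{separated}
The functor $\F_\#$ is an isomorphism from $\Gr S$ onto the full subcategory of $\Mod R$ consisting of the separated $R$-sets.
\end{lemma}

\begin{proof}
Let $X$ be a unital graded $S$-set. A nonzero $x\in X_\alpha$ can be written as $x=sy=(sP_{\deg(y)})y$, where $sP_{\deg(y)}\in R^\alpha$. It follows that $X_\alpha=R^\alpha X_\#$, and so $X_\#$ is separated. Also $sx=(sP_\alpha)x$ for $x\in X_\alpha$. These two formulas recover $X$ from $X_\#$, and show that every $R$-map $X_\#\to X'_\#$ is a graded $S$-map.

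Now let $Y$ be separated, and define $sy=(sP_\alpha)y$ for $y\in Y_\alpha$. If $t\in S_\gamma\setminus\{0\}$ and $y\in Y_\alpha$, then $ty\in Y_{\gamma\alpha}$, and
\[s(ty)=(sP_{\gamma\alpha})(tP_\alpha)y=(stP_\alpha)y=(st)y.\]
So we obtain a graded $S$-set $X$. By (\ref{kill}) we have $X_\#=Y$, and hence $X$ is unital.
\end{proof}

\begin{lemma}\label{closedsmash}
The following hold.
\begin{enumerate}[\upshape(1)]
\item Every closed $R$-set is separated.
\item A unital graded $S$-set $X$ is closed if and only if $X_\#$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $R\otimes_RY$ is the $0$-disjoint union of the sets $R^\alpha\otimes_RY$, and the bijection $\mu_Y$ takes these to the sets $Y_\alpha$.

(2) Define $\phi:S\otimes_SX\to R\otimes_RX_\#$ and $\psi:R\otimes_RX_\#\to S\otimes_SX$ by
\[\phi(s\otimes x)=sP_\beta\otimes x\quad(x\in X_\beta),\qquad\psi(sP_\alpha\otimes x)=s\otimes\pi_\alpha(x).\]
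For $t\in S_\gamma\setminus\{0\}$ and $x\in X_\beta$ we have $stP_\beta\otimes x=(sP_{\gamma\beta})(tP_\beta)\otimes x=sP_{\gamma\beta}\otimes tx$, so $\phi$ is well-defined. The formula for $\psi$ sends both $((sP_\alpha)(tP_\beta),x)$ and $(sP_\alpha,(tP_\beta)x)$ to $s\otimes t\pi_\beta(x)$ if $\deg(t)\beta=\alpha$, and to $0$ otherwise. So $\psi$ is well-defined too.

Clearly $\psi\phi$ is the identity. If $x\in X_\beta=R^\beta X_\#$ and $\alpha\ne\beta$, then $sP_\alpha\otimes x=0$, because $(sP_\alpha)R^\beta=\{0\}$. Hence $\phi\psi$ is also the identity. Since $\mu_{X_\#}\phi=\mu_X$, the claim follows.
\end{proof}

We say that $S$ is \emph{left fair} if the right ideal $\{s\in S\mid s\in Ss\}$ is absorbing. This is the sequential form of the condition studied in~\cite{LM}. Semigroups with local units are left fair, as are nilpotent semigroups.

\begin{thm}\label{smash}
Let $S$ be any $\G$-graded semigroup. Then $\F_\#$ restricts to an isomorphism of categories $\GrF S\to\FAct{S\#\G}$ that commutes with all shifts. Moreover, the following are equivalent.
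\begin{enumerate}[\upshape(1)]
\item $\F_\#:\Gr S\to\Mod{S\#\G}$ is an isomorphism;
\item $\F_\#:\Gr S\to\Mod{S\#\G}$ is an equivalence;
\item $\G$ is trivial or $S$ is left fair.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement follows from Lemmas~\ref{separated} and~\ref{closedsmash}, and (1) $\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3) Suppose that $\gamma\in\G\setminus\{\e\}$, and that $\sigma=(s_n)$ satisfies $s_1\cdots s_n\notin Ss_1\cdots s_n$ for all $n$. These products are nonzero, so $X_\sigma$ can be graded with $\deg(x_1)=\e$. By (\ref{seq}), $x_1\notin Sx_1$. Thus $X=X_\sigma/Sx_1$ is a unital graded $S$-set in which the image $x$ of $x_1$ is nonzero and $Sx=\{0\}$. Form the $0$-disjoint union of $X_\#$ and $X(\gamma)_\#$, and identify the two copies of $x$. Since $R$ annihilates both copies, the result is a unital $R$-set $Y$, and $0\neq x\in Y_\e\cap Y_{\gamma^{-1}}$. Being separated is invariant under isomorphism, so (2) fails, by Lemma~\ref{separated}.

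(3) $\Rightarrow$ (1) By Lemma~\ref{separated}, it suffices to show that every unital $R$-set $Y$ is separated. This is vacuous for trivial $\G$, so let $S$ be left fair. If $uw=w\neq0$ in $S$, then $(uP_{\deg(w)\beta})(wP_\beta)=wP_\beta$ for all $\beta$. It follows that $R$ is left fair. By Lemma~\ref{absorb}(1), $y\in Ry$ for all $y\in Y$. If $y\in Y_\alpha\cap Y_\beta$ with $\alpha\neq\beta$, then $Ry=\{0\}$, by (\ref{kill}), and so $y=0$.
\end{proof}

\section{Graded Morita theory}

Semigroups $S$ and $T$ are \emph{Morita equivalent} if $\FAct S$ and $\FAct T$ are equivalent categories. When $S$ and $T$ are $\G$-graded, a \emph{graded equivalence} is an equivalence $\F:\GrF S\to\GrF T$ such that $\F\T_\alpha=\T_\alpha\F$ for all $\alpha\in\G$. If one exists, then $S$ and $T$ are \emph{graded Morita equivalent}.

In \cite[Definition 4.1]{HM} a quasi-inverse is also required to commute with shifts, but this can always be arranged. Indeed, shifting is a free action of $\G$ on the nonzero objects. For one $Y$ in each orbit, choose an object $\mathcal GY$ and an isomorphism $\eta_Y:\F\mathcal GY\to Y$, and extend these choices along the orbit by shifting. Send zero objects to a fixed zero object. For $f:Y\to Y'$, define $\mathcal Gf$ by $\eta_{Y'}\F(\mathcal Gf)=f\eta_Y$. Then $\mathcal G$ is a quasi-inverse of $\F$ that commutes with shifts.

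\subsection{Lifting graded equivalences}

An $S$-map $f:X\to Y$ of graded $S$-sets is \emph{homogeneous of degree $\alpha$} if $f(X_\beta)\subseteq Y_{\beta\alpha}$ for all $\beta$, that is, if it is a graded map $X\to Y(\alpha)$. If $f$ has degree $\alpha$ and $g$ has degree $\beta$, then $gf$ has degree $\alpha\beta$. A graded equivalence $\F$ takes $f:X\to Y(\alpha)$ to a homogeneous map $\F f:\F X\to\F Y$ of degree $\alpha$. Only zero maps have more than one degree, and $\F$ preserves zero maps, so this notation is unambiguous.

\begin{lemma}\label{homog}
Let $\F:\GrF S\to\GrF T$ be a graded equivalence. Then the following hold for homogeneous maps between closed graded $S$-sets.
\begin{enumerate}[\upshape(1)]
\item $\F$ preserves composites. Each homogeneous map $\F X\to\F Y$ is $\F f$ for a unique homogeneous $f:X\to Y$, and $f$ has the same degree.
\item A nonempty family $f_i:X_i\to Y$ is jointly surjective if and only if the family $\F f_i$ is.
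\end{enumerate}
\end{lemma}

\begin{proof}
(1) This holds because $\F$ is full and faithful, and $\F(\T_\alpha g)=\T_\alpha(\F g)$ is the same function as $\F g$.

(2) The union $W$ of the images of the $f_i$ is a unital $S$-subset of $Y$, so $Y/W$ is closed, by Lemma~\ref{sources}(1). Therefore $W=Y$ if and only if every morphism $g$ out of $Y$ in $\GrF S$, with $gf_i=0$ for all $i$, is zero. By (1) and the essential surjectivity of $\F$, this condition is preserved and reflected by $\F$.
\end{proof}

Let $\mathcal E(S)$ be the following category. An object is a closed graded $S$-set $X$ with homogeneous $S$-maps $c_\alpha:X\to X$ of degree $\alpha$ ($\alpha\in\G$), such that $c_\e=1_X$ and $c_\beta c_\alpha=c_{\alpha\beta}$. Morphisms are graded $S$-maps that commute with the $c_\alpha$. The set $X/\G$ of orbits under the maps $c_\alpha$ is an ungraded $S$-set.

Conversely, given an $S$-set $Y$, let $Y\#\G$ be $Y\times\G$ with all the pairs $(0,\gamma)$ identified to a single zero. For $s\neq0$ and $y\neq0$ put
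\[s(y,\gamma)=(sy,\deg(s)\gamma),\qquad\deg(y,\gamma)=\gamma,\qquad c_\alpha(y,\gamma)=(y,\gamma\alpha).\]

\begin{lemma}\label{equivariant}
The functors $Y\mapsto Y\#\G$ and $X\mapsto X/\G$ are inverse equivalences between $\FAct S$ and $\mathcal E(S)$.
\end{lemma}

\begin{proof}
For any $S$-set $Y$ there is a bijection $S\otimes_S(Y\#\G)\to(S\otimes_SY)\#\G$, given on nonzero elements by $s\otimes(y,\gamma)\mapsto(s\otimes y,\deg(s)\gamma)$. Its inverse is $(s\otimes y,\delta)\mapsto s\otimes(y,\deg(s)^{-1}\delta)$, which is well-defined because, for fixed $\delta$, the right side is balanced in $(s,y)$. Under this bijection $\mu_{Y\#\G}$ becomes $(z,\delta)\mapsto(\mu_Y(z),\delta)$. Hence $Y\#\G$ is closed if and only if $Y$ is.

Clearly $(Y\#\G)/\G\cong Y$, naturally in $Y$. If $X$ is in $\mathcal E(S)$, then the orbit $[x]$ of a nonzero $x\in X$ has exactly one element of each degree. So $x\mapsto([x],\deg(x))$ is a natural isomorphism $X\to(X/\G)\#\G$, compatible with the gradings and the $c_\alpha$. In particular, $X/\G$ is closed.
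\end{proof}

We write $\U$ for the functors that forget gradings.

\begin{thm}\label{lift}
Let $S$ and $T$ be any $\G$-graded semigroups, and let $\F:\GrF S\to\GrF T$ be a graded equivalence. Then there is an equivalence $\widetilde\F:\FAct S\to\FAct T$ with $\widetilde\F\U\cong\U\F$. In particular, graded Morita equivalent semigroups are Morita equivalent.
\end{thm}

\begin{proof}
By Lemma~\ref{homog}(1), sending $(X,(c_\alpha))$ to $(\F X,(\F c_\alpha))$ defines a full and faithful functor $\mathcal E(S)\to\mathcal E(T)$. Given $(X',(c'_\alpha))$ in $\mathcal E(T)$, choose an isomorphism $\F X\cong X'$ and transport the $c'_\alpha$ to $\F X$. By the same lemma, the resulting maps have the form $\F c_\alpha$, where the $c_\alpha$ make $X$ an object of $\mathcal E(S)$. So this functor is an equivalence. By Lemma~\ref{equivariant}, so is the functor given by
\[\widetilde\F(Y)=\F(Y\#\G)/\G.\]

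Now let $X$ be in $\GrF S$, and let $\iota:X\to(\U X)\#\G$ be the graded map $x\mapsto(x,\deg(x))$. The maps $c_\alpha\iota$ present $(\U X)\#\G$ as the coproduct of the objects $X(\alpha^{-1})$. Since $\F$ preserves coproducts, the maps $(\F c_\alpha)(\F\iota)$ present $\F((\U X)\#\G)$ as a $0$-disjoint union of copies of $\F X$, one for each $\alpha$. Hence $\F\iota$ induces a bijective $T$-map $\U\F X\to\widetilde\F\U X$, which is natural in $X$.
\end{proof}

\subsection{Graded Morita contexts}

A \emph{graded Morita context} between $S$ and $T$ consists of a graded $T$-$S$-biset $P$, a graded $S$-$T$-biset $Q$, and products $P\times Q\to T$ and $Q\times P\to S$. We require every triple product that makes sense to be associative, and the degree of a nonzero product to be the product of the degrees. The context is \emph{surjective} if $QP=S$ and $PQ=T$. It is \emph{unital} if $TP=P=PS$ and $SQ=Q=QT$.

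\begin{prop}\label{sufficient}
Let $S$ and $T$ be any $\G$-graded semigroups, with a graded Morita context in which $QP$ and $PQ$ are absorbing. Then $P\otimes_S-$ is a graded equivalence $\GrF S\to\GrF T$.
\end{prop}

\begin{proof}
Let $X$ be a closed graded $S$-set. Put $Z=Q\otimes_TP$ and $I=QP$, and let $\theta:Z\to I$ be multiplication. Associativity gives $z\theta(z')=\theta(z)z'$ for $z,z'\in Z$. By Lemma~\ref{absorb}(1), each $x\in X$ has the form $\theta(z')y$, and then $z\otimes x=\theta(z)z'\otimes y$ in $Z\otimes_SX$. So $(\theta(z),x)\mapsto z\otimes x$ is a well-defined balanced function on $I\times X$. By Lemma~\ref{absorb}, the natural graded map
\begin{equation}\label{counit}
Q\otimes_TP\otimes_SX\longrightarrow X,\qquad q\otimes p\otimes x\longmapsto(qp)x,
\end{equation}
is bijective.

Next put $Y=P\otimes_SX$, and consider the multiplication maps
\[P\otimes_SQ\otimes_TY\longrightarrow T\otimes_TY\xrightarrow{\ \mu_Y\ }Y.\]
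Their composite is obtained by tensoring (\ref{counit}) with $P$, so it is bijective. Thus $Y$ is a unital $T$-set, and hence so is $T\otimes_TY$. By Lemma~\ref{absorb}(1), each element of $T\otimes_TY$ has the form $(pq)t\otimes y=pq\otimes ty$. So the first map is surjective, which forces $\mu_Y$ to be bijective. Thus $Y$ is closed.

The same arguments apply with $S$ and $T$ interchanged. Therefore $P\otimes_S-$ and $Q\otimes_T-$ are inverse equivalences, and they clearly commute with shifts.
\end{proof}

For the converse we need a closed substitute for $S$. Put $\widehat S=S\otimes_SS$, and write $\bar z=\mu_S(z)$ for $z\in\widehat S$. Note that $\bar zz'=z\bar z'$ for all $z,z'\in\widehat S$. We include a proof of the following fact from~\cite{LR}, since our sets are pointed.

\begin{lemma}\label{hat}
If $S$ is factorisable, then $\widehat S$ is a closed left $S$-set.
\end{lemma}

\begin{proof}
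Clearly $\widehat S$ is unital. If $s=s_1s_2$ and $t=t_1t_2$, then $s\otimes t_1\otimes t_2=s_1\otimes s_2\otimes t$ in $S\otimes_S\widehat S$. So this element depends only on $(s,t)$. It is balanced as a function of $(s,t)$, and the induced map on $\widehat S$ is a left inverse of $\mu_{\widehat S}$.
\end{proof}

\begin{thm}\label{context}
Let $S$ and $T$ be factorisable $\G$-graded semigroups. Then the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $S$ and $T$ are graded Morita equivalent;
\item There is a unital surjective graded Morita context between $S$ and $T$;
\item There is a surjective graded Morita context between $S$ and $T$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (3) is clear, and (3) $\Rightarrow$ (1) follows from Proposition~\ref{sufficient}.

(1) $\Rightarrow$ (2) For $s\in S$, let $\rho_s:\widehat S\to\widehat S$ be right multiplication by $s$. For $x$ in a closed graded $S$-set $X$, define $\lambda_x:\widehat S\to X$ by $\lambda_x(z)=\bar zx$. These maps are homogeneous, of the degrees of $s$ and $x$ respectively. As $S$ is factorisable, the $\rho_s$ are jointly surjective, and so are the $\lambda_x$ for $x\in X$. For $z\in\widehat S$ and homogeneous $f$ with domain $X$, we have
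\begin{equation}\label{rules}
\lambda_{sx}=\lambda_x\rho_s,\qquad f\lambda_x=\lambda_{f(x)},\qquad\lambda_z=\rho_{\bar z}.
\end{equation}
We use the same notation for $T$, and apply (\ref{rules}) and Lemma~\ref{homog} freely.

Let $\F$ be a graded equivalence. Put $P=\F\widehat S$, and choose a closed graded $S$-set $Q$ with a graded isomorphism $\eta:\F Q\to\widehat T$. For $t\in T$ and $p\in P$, define homogeneous maps $r_t:Q\to Q$ and $k_p:Q\to\widehat S$ by
\[\eta\F(r_t)=\rho_t\eta,\qquad\F(k_p)=\lambda_p\eta.\]
Now set
\[ps=\F(\rho_s)(p),\qquad qt=r_t(q),\qquad qp=\overline{k_p(q)},\qquad pq=\overline{\eta\F(\lambda_q)(p)}.\]
The first two formulas make $P$ and $Q$ graded bisets, and degrees multiply as required in the last two. The families $\F(\rho_s)$, $r_t$, $k_p$, and $\F(\lambda_q)$ are each jointly surjective, by Lemma~\ref{homog}(2). This gives $PS=P$, $QT=Q$, $QP=S$, and $PQ=T$. Also $TP=P$ and $SQ=Q$, as $P$ and $Q$ are closed.

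It remains to check eight associative laws. We have $(sq)p=s(qp)$ and $(tp)q=t(pq)$, because $k_p$ is an $S$-map and $\eta\F(\lambda_q)$ is a $T$-map. The laws $(qt)p=q(tp)$, $(qp)s=q(ps)$, $(ps)q=p(sq)$, and $p(qt)=(pq)t$ follow, in that order, from
\begin{align*}
\F(k_pr_t)&=\lambda_p\rho_t\eta=\F(k_{tp}), & \F(\rho_sk_p)&=\lambda_{ps}\eta=\F(k_{ps}),\\
\F(\lambda_q)\F(\rho_s)&=\F(\lambda_{sq}), & \eta\F(\lambda_{qt})&=\eta\F(r_t\lambda_q)=\rho_t\eta\F(\lambda_q).
\end{align*}
Next, $\rho_{qp}=\lambda_{k_p(q)}=k_p\lambda_q$, and so
\[p'(qp)=\F(k_p)\F(\lambda_q)(p')=\lambda_p\big(\eta\F(\lambda_q)(p')\big)=(p'q)p.\]
Finally, put $w=\eta\F(\lambda_{q'})(p)$, so that $\bar w=pq'$. Then
\[\eta\F(\lambda_{q'}k_p)=\eta\F(\lambda_{q'})\lambda_p\eta=\lambda_w\eta=\rho_{pq'}\eta=\eta\F(r_{pq'}).\]
Hence $\lambda_{q'}k_p=r_{pq'}$, which says that $(qp)q'=q(pq')$ for all $q\in Q$.
\end{proof}

The next example shows that Theorem~\ref{lift} covers equivalences which do not come from such contexts.

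\begin{example}\label{nocontext}
Let $S=\{a^n\mid n\geq1\}\cup\{0\}$ and $T=\{a^n\mid n\in\Z\}\cup\{0\}$, graded by exponents. The map $a^n\mapsto a^{n-1}$ is an isomorphism $S\to S^1$ of right $S$-sets. It identifies $S\otimes_SX$ with $X$, and $\mu_X$ with multiplication by $a$. So an $S$-set is closed exactly when $a$ acts bijectively, and hence $S$ and $T$ are graded Morita equivalent.

However, no context between them has $PQ$ absorbing. Otherwise $1=pq$ in $T$ for some $p$ and $q$, and $u=q1p$ is an idempotent of $S$ with $puq=1$. But $S$ has no nonzero idempotents.
\end{example}

\section{Strongly graded semigroups}

We turn to Dade's theorem. The relevant condition on the grading is the following.

\begin{deff}
A $\G$-graded semigroup $S$ is \emph{eventually strongly graded} if the right ideal $S_\alpha S$ is absorbing for every $\alpha\in\G$.
\end{deff}

\begin{lemma}\label{strong}
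A $\G$-graded semigroup $S$ is strongly graded if and only if it is factorisable and eventually strongly graded.
\end{lemma}

\begin{proof}
Comparing degrees shows that $S$ is strongly graded if and only if $S_\alpha S=S$ for all $\alpha$. This condition clearly implies the two stated properties. Conversely, if $S$ has both, then Lemma~\ref{absorb}(1), applied to the unital $S$-set $S$, gives $S=(S_\alpha S)S\subseteq S_\alpha S$.
\end{proof}

For an $S_\e$-set $Y$, the \emph{induced} $S$-set $S\otimes_{S_\e}Y$ is graded, with components $S_\alpha\otimes_{S_\e}Y$. For a graded $S$-set $X$ there is a natural graded map
\[\nu_X:S\otimes_{S_\e}X_\e\longrightarrow X,\qquad s\otimes x\longmapsto sx.\]

\begin{lemma}\label{induce}
Let $Y$ be a closed $S_\e$-set, and $Z=S\otimes_{S_\e}Y$. Then $Z$ is a closed $S$-set, $Z=SZ_\e$, and $\mu_Y:Z_\e\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
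The last claim is the definition of closedness. Each $y\in Y$ has the form $ty'$ with $t\in S_\e$, and then $s\otimes y=s(t\otimes y')\in SZ_\e$. The function $(s,y)\mapsto s\otimes\mu_Y^{-1}(y)\in S\otimes_SZ$ is balanced over $S_\e$, so it induces a map $Z\to S\otimes_SZ$. This map sends $\mu_Z(a\otimes(s\otimes y))=as\otimes y$ to $as\otimes(t\otimes y')=a\otimes(s\otimes y)$. Hence $\mu_Z$ is injective.
\end{proof}

\begin{thm}\label{dade}
Let $S$ be any $\G$-graded semigroup. Then the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $S$ is eventually strongly graded;
\item $\nu_X$ is bijective for every closed graded $S$-set $X$;
\item $S\otimes_{S_\e}-:\FAct{S_\e}\to\GrF S$ is an equivalence;
\item $X=SX_\e$ for every closed graded $S$-set $X$.
\end{enumerate}
When these hold, the restriction functor $X\mapsto X_\e$ is a quasi-inverse of the functor in \textup{(3)}.
\end{thm}

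\begin{proof}
(1) $\Rightarrow$ (2) Let $X$ be closed and graded. By Lemma~\ref{absorb}(1), $X=S_\alpha SX$ for each $\alpha$, and comparing degrees gives $X_\alpha=S_\alpha X_\e$. So $\nu_X$ is surjective. Since $\nu_X$ is graded, it remains to show that it is injective on each $S_\alpha\otimes_{S_\e}X_\e$.

Put $I=S_\alpha S$, and define $h:I\times X\to S_\alpha\otimes_{S_\e}X_\e$ by
\[h(ab,x)=a\otimes\pi_\e(bx)\qquad(a\in S_\alpha,\ b\in S,\ x\in X).\]
To see that $h$ is well-defined, write $x=dy$ with $d\in S$ and $y\in X_\e$. Then
\[a\otimes\pi_\e(bx)=a\otimes\pi_\e(bd)y=a\pi_\e(bd)\otimes y=\pi_\alpha(abd)\otimes y,\]
and the last expression involves $a$ and $b$ only through $ab$. The defining formula shows that $h$ is balanced over $S$. By Lemma~\ref{absorb}(2), $h(c,x)$ depends only on $cx$.

Now let $a\in S_\alpha$ and $x\in X_\e$, and write $x=bx'$ with $b\in S$ and $x'\in X$. Then $a\otimes x=h(ab,x')$, which depends only on $abx'=ax$, as required.

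(2) $\Rightarrow$ (3) The part of $\nu_X$ in degree $\e$ is the multiplication map $S_\e\otimes_{S_\e}X_\e\to X_\e$, so $X_\e$ is a closed $S_\e$-set. Thus restriction is a functor $\GrF S\to\FAct{S_\e}$. By (2) and Lemma~\ref{induce}, it is a quasi-inverse of induction.

(3) $\Rightarrow$ (4) Every closed graded $S$-set is isomorphic to an induced one, so Lemma~\ref{induce} applies.

(4) $\Rightarrow$ (1) Let $\alpha\in\G$, and let $\sigma=(s_n)$ be a sequence in $S$. Since $0\in S_\alpha S$, we may assume that $s_1\cdots s_n\neq0$ for all $n$. By Lemma~\ref{sources}(2), $X_\sigma$ is closed and can be graded with $\deg(x_1)=\alpha$. By (4), $x_1=a[b,n]$ for some $a\in S$ and some $[b,n]$ of degree $\e$. Then $a\in S_\alpha$, and (\ref{seq}) gives $s_1\cdots s_k=abs_n\cdots s_k\in S_\alpha S$ for large $k$.
\end{proof}

Combining this with Lemma~\ref{strong} characterises strong gradings among all gradings.

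\begin{cor}\label{dadestrong}
A $\G$-graded semigroup $S$ is strongly graded if and only if it is factorisable and $S\otimes_{S_\e}-:\FAct{S_\e}\to\GrF S$ is an equivalence.
\end{cor}

We can also say exactly when the conclusion of \cite[Theorem 5.8]{HM} holds as originally formulated.

\begin{cor}\label{dadeunital}
Let $S$ be any $\G$-graded semigroup. Then the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item Induction and restriction are inverse equivalences between $\Mod{S_\e}$ and $\Gr S$, via the maps $\mu_Y$ and $\nu_X$;
\item $S$ is eventually strongly graded, and every unital $S_\e$-set is closed.
\end{enumerate}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2) Bijectivity of the $\mu_Y$ says that unital $S_\e$-sets are closed. Bijectivity of the $\nu_X$ gives the other condition, by Theorem~\ref{dade}.

(2) $\Rightarrow$ (1) By Theorem~\ref{dade}, it suffices to show that every unital $S$-set $X$ is closed. The $S$-set $S\otimes_SX$ is also unital. As $S_\e S$ is absorbing, Lemma~\ref{absorb}(1) gives $X=S_\e X$ and $S\otimes_SX=S_\e(S\otimes_SX)$. The second equality shows that the natural map $S_\e\otimes_{S_\e}X\to S\otimes_SX$ is surjective. The first shows that $X$ is closed over $S_\e$, so the composite of this map with $\mu_X$ is bijective. Hence $\mu_X$ is bijective.
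\end{proof}

Unital sets are closed over inverse semigroups \cite[Lemma 5.6]{HM} and over semigroups with common local units \cite[Proposition 4.5]{HM}. So Corollary~\ref{dadeunital} and Lemma~\ref{strong} recover \cite[Theorem 5.8]{HM}, and extend it, for instance, to all graded monoids. The following examples show that both changes made in Theorem~\ref{dade}, to the condition and to the categories, are needed.

\begin{example}
(1) Grade a free semigroup with zero by word length modulo $n$. A word of length greater than $n$ has a proper nonempty prefix of each degree, so this grading is eventually strong. It is not strong, as the semigroup is not factorisable.

(2) Let $L=\{u,v\}$, with $xy=x$ for all $x,y\in L$. Then $S=(L\times\G)\cup\{0\}$ is regular, and is strongly graded by its second coordinate. Let $\alpha\neq\e$. Since $s(u,\alpha)=s(v,\alpha)$ for all $s\in S$, identifying $(u,\alpha)$ with $(v,\alpha)$ gives a unital graded quotient of the $S$-set $S$. The quotient map is bijective in degree $\e$, but is not an isomorphism. So restriction $\Gr S\to\Mod{S_\e}$ is not an equivalence.
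\end{example}

\section{Weakly graded equivalences}\label{weak}

Call an equivalence $\F:\GrF S\to\GrF T$ \emph{weakly graded} if $\F\T_\alpha$ and $\T_\alpha\F$ are naturally isomorphic for each $\alpha\in\G$. No compatibility among these isomorphisms is assumed. We determine the groups for which this suffices to give a Morita equivalence.

\begin{lemma}\label{strictify}
If $\G$ is free, then every weakly graded equivalence $\F$ is naturally isomorphic to a graded equivalence.
\end{lemma}

\begin{proof}
Consider pairs $(\alpha,\theta)$, where $\theta:\F\T_\alpha\to\T_\alpha\F$ is a natural isomorphism. We regard each component as a function $\theta_X:\F(X(\alpha))\to\F X$. Define $(\alpha,\theta)(\beta,\theta')=(\alpha\beta,\theta'')$, where $\theta''_X=\theta'_X\theta_{X(\beta)}$. This operation is associative, with identity $(\e,1)$. The inverse of $(\alpha,\theta)$ lies over $\alpha^{-1}$ and has components $(\theta_{X(\alpha^{-1})})^{-1}$. Choosing a pair over each free generator of $\G$ therefore yields pairs $(\alpha,\theta^\alpha)$, for all $\alpha\in\G$, such that
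\begin{equation}\label{coherent}
\theta^{\alpha\beta}_X=\theta^\beta_X\theta^\alpha_{X(\beta)}.
\end{equation}

Choose one object $X$ from each orbit of nonzero objects under shifting. Each nonzero object is then uniquely of the form $Z=X(\alpha)$. Put $\F'Z=(\F X)(\alpha)$ and $\kappa_Z=\theta^\alpha_X:\F Z\to\F'Z$. For a zero object $Z$, put $\F'Z=\F Z$ and $\kappa_Z=1$. For $f:Z\to Z'$, put $\F'f=\kappa_{Z'}(\F f)\kappa_Z^{-1}$. Then $\F'$ is a functor isomorphic to $\F$, and it commutes with shifts on objects. By (\ref{coherent}), $\kappa_{Z(\beta)}=\kappa_Z\theta^\beta_Z$ for all $Z$ and $\beta$. So the naturality of $\theta^\beta$ gives
\[\F'(\T_\beta f)=\kappa_{Z'}\theta^\beta_{Z'}\F(\T_\beta f)(\theta^\beta_Z)^{-1}\kappa_Z^{-1}=\kappa_{Z'}(\F f)\kappa_Z^{-1}\]
as functions. Thus $\F'\T_\beta=\T_\beta\F'$.
\end{proof}

Now let $A$ be a $\G$-module, and let $1\to A\to G\xrightarrow{\varphi}\G\to1$ be a group extension inducing the given action on $A$. Let $\underline\G=\{\underline\gamma\mid\gamma\in\G\}$ be a copy of $\G$. Make the disjoint union $S(G)=G\cup\underline\G\cup\{0\}$ into a semigroup, using the two group operations and the rules
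\[g\underline\gamma=\underline{\varphi(g)\gamma},\qquad\underline\gamma g=\underline{\gamma\varphi(g)}.\]
This is an inverse monoid, with group of units $G$ and idempotents $0$, $e=\underline\e$, and $1$. It is strongly graded by $\deg(g)=\varphi(g)$ and $\deg(\underline\gamma)=\gamma$.

\begin{lemma}\label{extension}
Let $G$ and $G'$ be extensions of $\G$ by the same $\G$-module $A$, and put $S=S(G)$ and $T=S(G')$. Then the following hold.
\begin{enumerate}[\upshape(1)]
\item There is a weakly graded equivalence $\GrF S\to\GrF T$.
\item If $G'$ splits and $G$ does not, then $S$ and $T$ are not Morita equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both monoids have identity component $M=A\cup\{e,0\}$. By Theorem~\ref{dade}, the restriction functors $\mathcal R:\GrF S\to\FAct M$ and $\mathcal R':\GrF T\to\FAct M$ are equivalences. Choose an equivalence $\F$ with $\mathcal R'\F\cong\mathcal R$.

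Let $\alpha\in\G$ and $g\in\varphi^{-1}(\alpha)$. The automorphism $\tau(m)=g^{-1}mg$ of $M$ fixes $e$ and $0$, and acts on $A$ as $\alpha^{-1}$ does. So it depends only on $\alpha$ and the module $A$. Let $\Phi_\alpha$ be the functor on $\FAct M$ that lets each $m$ act as $\tau(m)$. For $X$ in $\GrF S$, the map $x\mapsto gx$ is a natural bijection $X_\e\to X_\alpha=X(\alpha)_\e$, and $g(\tau(m)x)=m(gx)$. Hence $\Phi_\alpha\mathcal R\cong\mathcal R\T_\alpha$, and likewise $\Phi_\alpha\mathcal R'\cong\mathcal R'\T_\alpha$. Therefore
\[\mathcal R'\F\T_\alpha\cong\mathcal R\T_\alpha\cong\Phi_\alpha\mathcal R\cong\Phi_\alpha\mathcal R'\F\cong\mathcal R'\T_\alpha\F.\]
As $\mathcal R'$ is full and faithful, $\F\T_\alpha\cong\T_\alpha\F$.

(2) Suppose that $S$ and $T$ are Morita equivalent. Theorem~\ref{context}, applied with the trivial group, provides a unital surjective context. Write $1_S=qp$. Then $f=pq$ is an idempotent of $T$, and $s\mapsto psq$ is an isomorphism $S\to fTf$, with inverse $t\mapsto qtp$. The semigroup $S$ has three idempotents, whereas $eTe$ has two and $0T0$ has one. So $f=1$, and there is an isomorphism $\psi:T\to S$.

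Necessarily $\psi(G')=G$ and $\psi(e)=e$. So $\psi$ maps $\underline\G=G'e$ onto $Ge=\underline\G$, inducing an automorphism $\chi$ of $\G$. Let $\varphi':G'\to\G$ be the projection. Since $ge=\underline{\varphi(g)}$ for $g\in G$, and similarly in $G'$, we have $\varphi\psi=\chi\varphi'$ on $G'$. If the homomorphism $j$ splits $\varphi'$, then $\psi j\chi^{-1}$ splits $\varphi$, a contradiction.
\end{proof}

We need the theorem of Stallings~\cite{Sta} and Swan~\cite{Swan} that a group of cohomological dimension at most one is free. By the standard descriptions of cohomological dimension and of $H^2$ \cite[\S VIII.2 and \S IV.3]{Brown}, it can be stated as follows: if $\G$ is not free, then there is a non-split extension of $\G$ by some $\G$-module.

\begin{thm}\label{free}
Let $\G$ be a group. Then the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\G$ is free;
\item Any two $\G$-graded semigroups related by a weakly graded equivalence are graded Morita equivalent;
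\item Any two $\G$-graded semigroups related by a weakly graded equivalence are Morita equivalent;
\item Any two strongly $\G$-graded inverse monoids related by a weakly graded equivalence are Morita equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Lemma~\ref{strictify}, (2) $\Rightarrow$ (3) follows from Theorem~\ref{lift}, and (3) $\Rightarrow$ (4) is clear.

(4) $\Rightarrow$ (1) If $\G$ is not free, choose a non-split extension $G$ of $\G$ by a $\G$-module $A$, and let $G'=A\rtimes\G$. By Lemma~\ref{extension}, the monoids $S(G)$ and $S(G')$ contradict (4).
\end{proof}

\begin{example}
Take $\G=\Z/2\Z$, $G=\Z/4\Z$, and $G'=\Z/2\Z\times\Z/2\Z$. Then $S(G)$ and $S(G')$ are commutative inverse monoids with seven elements. They are related by a weakly graded equivalence, but are not Morita equivalent. By Theorem~\ref{free}, no such pair of $\Z$-graded semigroups exists.
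\end{example}

\section{Further directions}

We mention two questions that remain open here.

\subsection{Equivalences and bisets}
In Example~\ref{nocontext} the equivalence is given by the functor $T\otimes_S-$, although it does not come from an absorbing context. We do not know whether every graded equivalence between arbitrary semigroups is isomorphic to a functor $P\otimes_S-$, for a graded biset $P$.

\subsection{Graded rings}
Our arguments use $0$-disjoint unions and Rees quotients, so they do not apply verbatim to modules. Dade's theorem is known for rings with graded local units~\cite{CHR}. It would be interesting to know whether the condition in Theorem~\ref{dade}, imposed on sequences of homogeneous elements, characterises the graded rings for which induction is an equivalence on firm modules.

\begin{thebibliography}{99}

\bibitem{Asa} H. Asashiba, \emph{A generalization of Gabriel's Galois covering functors II: 2-categorical Cohen--Montgomery duality}, arXiv:0905.3884.

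\bibitem{Bass} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CCZ} J. Chen, X.-W. Chen, and Z. Zhou, \emph{Monadicity theorem and weighted projective lines of tubular type}, arXiv:1408.0028.

\bibitem{CHR} L. O. Clark, R. Hazrat, and S. W. Rigby, \emph{Strongly graded groupoids and strongly graded Steinberg algebras}, arXiv:1711.04904.

\bibitem{CM} M. Cohen and S. Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem{Dade} E. C. Dade, \emph{Group-graded rings and modules}, Math. Z. \textbf{174} (1980), 241--262.

\bibitem{DS} M. Dokuchaev and J. J. Sim\'on, \emph{Graded equivalence for graded idempotent rings}, arXiv:2604.12355.

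\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra \textbf{76} (1982), 111--137.

\bibitem{HM} R. Hazrat and Z. Mesyan, \emph{Graded semigroups}, arXiv:2008.01379.

\bibitem{HMS} R. Hazrat, Z. Mesyan, and B. Steinberg, \emph{Zhang twists for semigroups and groupoids, with applications to Steinberg algebras}, arXiv:2610.21005.

\bibitem{LM} V. Laan and L. M\'arki, \emph{Fair semigroups and Morita equivalence}, Semigroup Forum \textbf{92} (2016), 633--644.

\bibitem{LR} V. Laan and \"U. Reimaa, \emph{Morita equivalence of factorizable semigroups}, Internat. J. Algebra Comput. \textbf{29} (2019), 723--741.

\bibitem{Law} M. V. Lawson, \emph{Morita equivalence of semigroups with local units}, J. Pure Appl. Algebra \textbf{215} (2011), 455--470.

\bibitem{Liu} H. Liu, \emph{Acceptable Morita contexts for semigroups}, ISRN Algebra (2012).

\bibitem{Mar} L. Mar\'in, \emph{Morita equivalence based on contexts for various categories of modules over associative rings}, J. Pure Appl. Algebra \textbf{133} (1998), 219--232.

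\bibitem{Sta} J. R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. \textbf{88} (1968), 312--334.

\bibitem{Swan} R. G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\bibitem{Tal} S. Talwar, \emph{Morita equivalence for semigroups}, J. Austral. Math. Soc. Ser. A \textbf{59} (1995), 81--111.

\end{thebibliography}

\end{document}
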